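# The Approximability Threshold of One-Commodity Pickup and Delivery via Greedy Sequencing

Claude

*Autonomous unpublished manuscript*

## Abstract

In the one-commodity pickup-and-delivery traveling salesman problem (1-PDTSP), a vehicle of capacity $Q$ visits each of $n$ stations once and collects its surplus or fills its deficit. The problem is a standard model for rebalancing shared bicycles and has a large computational literature. However, the approximation guarantees we know of all require unit demands or allow a station to be served over several visits.

We ask how large the demands can be before the problem becomes inapproximable, and we show that the answer is exactly $Q/2$. Our first result is negative. For every $\gamma>1/2$ and $\varepsilon>0$, if demands can be as large as $\gamma Q$, approximation within $n^{1-\varepsilon}$ is NP-hard, even when a feasible tour is part of the input. Our main result is a deterministic $10$-approximation when demands are at most $Q/2$. It builds on the Greedy Sequencing Rule that Ferreira and Parkes proposed for decentralized exchanges: we show that the rule can be nested along a suitable spanning tree. The rounding step behind that tree also gives a $3$-approximation for the preemptive $k$-delivery problem, improving the ratio $5$ of Charikar, Khuller and Raghavachari.

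## 1 Introduction

An operator of shared bicycles regularly sends a truck from stations that have too many bicycles to stations that have too few. The truck should drive a short route, and its load must always stay between $0$ and its capacity $Q$. Hernández-Pérez and Salazar-González [11, 12] introduced the version in which every station has an arbitrary integer demand and is served in a single visit. This is the *1-PDTSP*. The same single-visit requirement appears in later models of bicycle rebalancing [6].

If all demands are $\pm1$, the problem is the *$k$-delivery TSP*, for which constant-factor approximations have been known since the 1990s [4, 5]. These algorithms cut a tour at the points where the accumulated demand reaches prescribed values. With general demands such a point usually falls inside a station, which would then need two visits. Assigning the whole station to one side of the cut creates an error, and these errors can add up along the route until the truck overflows.

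Some restriction on the demands is necessary, since deciding feasibility is already NP-hard [11, 14]. When all demands are in the same direction, as in classical vehicle routing, indivisible demands cost only a constant factor [1]. To our knowledge, it has remained open whether this is true when pickups and deliveries are mixed, even if every demand is a small fixed fraction of $Q$.

Call an instance *$\gamma$-bounded* if every station has demand at most $\gamma Q$ in absolute value. We determine the values of $\gamma$ that admit a constant-factor approximation. Our results are the following.

1. **Theorem 3.1.** For every $\gamma>1/2$ and $\varepsilon>0$, it is NP-hard to approximate $\gamma$-bounded instances within $n^{1-\varepsilon}$. This holds even if a feasible tour is given and the stations occupy only two locations.
2. **Theorem 4.6.** For $\gamma\le 1/2$, there is a deterministic polynomial-time $10$-approximation. For arbitrary feasible instances, the algorithm finds a tour within a factor $7$ of the optimum that uses capacity $2Q$ (Corollary 4.7).
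3. **Theorem 5.2.** If the vehicle may revisit stations and leave items there temporarily, there is a deterministic $3$-approximation, with no restriction on the demands.

Every feasible tour is an $n$-approximation. Thus, as $\gamma$ passes $1/2$, the best achievable ratio jumps from a constant to almost the trivial bound. We do not claim that the constants $10$ and $3$ are optimal, and we do not improve the known ratio for the non-preemptive problem with unit demands.

### 1.1 Technical overview

Ferreira and Parkes [7] order the buy and sell orders of a block using a duality: in every state of the exchange, one of the two types of order is safe to execute. Their Greedy Sequencing Rule executes an order of the safe type as long as both types remain. What is left is a tail of orders of one type, which moves the state monotonically.

A vehicle satisfies the same duality when demands are at most $Q/2$. If it is at most half full, it can serve any pickup. Otherwise it can serve any delivery. This proves feasibility, but the rule ignores distances and can produce very long tours.

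Our main observation is that the rule can be nested. The tail argument works from *every* starting load for which the final load is also legal. Hence a set of stations whose *net* demand is at most $Q/2$ in absolute value can be treated as one station, however large its total pickups and deliveries are. We call such a set a *bundle*. Bundles can be merged into larger bundles, and the order inside each is chosen only when the vehicle arrives. No errors accumulate, because no station is ever split or rounded.

On a tree, we merge bundles from the leaves upward. The number of bundles that cross an edge is then at most one plus a term proportional to the net demand below it. It remains to find a spanning tree that is both short and cheap for transporting the demands. We obtain one by rounding an optimal transportation plan on the fundamental cuts of a minimum spanning tree, and then cancelling cycles.

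The impossibility result shows what happens when the duality fails. With demands slightly above $Q/2$, we can force the load to hit exact values. Each miss costs a trip to a distant location.

### 1.2 Related work

**Sequencing rules and partial sums.** The rule of [7] was designed to limit price manipulation by miners, and that paper does not consider travel costs. As a bound on partial sums, alternating between signs is the classical proof of Steinitz's lemma in dimension one. Kellerer, Kotov, Rendl and Woeginger [14] study the least capacity needed when distances are ignored. They give a $3/2$-approximation that sequences batches of small net size. Our bundles resemble their batches, but are nested to arbitrary depth.

**Unit and divisible demands.** For the $k$-delivery TSP, Chalasani and Motwani [4] gave ratio $9.5$, and Anily and Bramel [2] gave ratios depending on the capacity. Charikar, Khuller and Raghavachari [5] obtained ratio $5$, which also holds against the preemptive optimum. He and Zhang [10] recently gave a $4$-approximation for the $k$-delivery TSP. Benchimol et al. [3] study the preemptive problem for bicycle sharing. They give a $9.5$-approximation and solve the problem exactly on trees. Lim, Wang and Xu [16] give a $2$-approximation for the non-preemptive problem on trees. Our two lower bounds are the standard ones from this literature [5, 8].

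**Light trees with cheap routing.** Khuller, Raghavachari and Young [15] construct trees that are simultaneously light and close to a shortest-path tree. Hassin, Ravi and Salman [9] use a tree to gather demands into full loads for a single sink. Lemmas 4.4 and 4.5 serve similar purposes when there are many sources and many sinks.

### 1.3 Paper organization

Section 2 defines the problem, gives the lower bounds, and adapts the rule of [7] to vehicle loads. Section 3 proves the impossibility result. Section 4 defines the Greedy Bundling Rule and proves the main result. Section 5 treats temporary storage, and Section 6 concludes. Appendix A states the facts we use from polyhedral theory, and Appendix B proves the Rounding Lemma.

## 2 Background

An instance consists of a set $V$ of $n$ stations including a *depot* $r$, a capacity $Q$, and symmetric nonnegative rational distances $c$ that satisfy the triangle inequality. Distinct stations may be at distance zero. Station $v$ has an integer *demand* $b_v$, which is positive for a pickup and negative for a delivery. We write $b(X)=\sum_{v\in X}b_v$ and assume $b(V)=0$. For a set $H$ of edges, $c(H)$ is its total length.

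**Definition 2.1 (Feasible tour).** A *tour* leaves $r$ with an initial load $\ell_0$, visits every other station once, and returns to $r$. Visiting $v$ adds $b_v$ to the load, so the final load is $\ell_0-b_r$. The tour is *feasible* if all its loads lie in $[0,Q]$. We write $\mathrm{OPT}$ for the least length of a feasible tour, over all choices of $\ell_0$.

Feasibility requires $|b_r|\le Q$, which we assume for the 1-PDTSP. The instance is *$\gamma$-bounded* if $|b_v|\le\gamma Q$ for all $v\ne r$.

### 2.1 Lower bounds

**Definition 2.2 (Flow).** A *flow* $f$ assigns a real number $f(u,v)=-f(v,u)$ to each pair of stations. Its *support* consists of the pairs with $f(u,v)\neq0$, and its *cost* is
$$\|f\|=\sum_{\{u,v\}}c(u,v)\,|f(u,v)|.$$
It is a *$b$-flow* if $\sum_w f(v,w)=b_v$ for every $v$.

Let $W$ be the least cost of a $b$-flow, and let $\mathrm{MST}$ be the length of a minimum spanning tree of $V$.

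**Lemma 2.3.** *Consider a closed walk that visits every station and carries a load in $[0,Q]$ on each leg. Suppose that at every station $v$, the loads on the departing legs minus the loads on the arriving legs sum to $b_v$. Then the walk has length at least $\mathrm{MST}$ and at least $2W/Q$.*

*Proof.* The walk contains a spanning tree. For the second bound, send $\ell-Q/2$ units along each leg that has load $\ell$. The walk enters and leaves each station equally often, so the terms $Q/2$ cancel and we obtain a $b$-flow. Since $|\ell-Q/2|\le Q/2$, its cost is at most $Q/2$ times the length of the walk. ∎

In particular, $\mathrm{MST}\le\mathrm{OPT}$ and $W\le (Q/2)\,\mathrm{OPT}$.

### 2.2 Greedy sequencing of loads

The following is the rule of Ferreira and Parkes [7], with the load in place of the token reserve and the midpoint $h$ in place of the reference state.

> **Algorithm 1: Greedy Sequencing Rule for loads**
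>
> **Input:** A threshold $h>0$; a load $\ell$; numbers $d_1,\dots,d_s$.
>
> **Output:** An ordering of the numbers.
>
> 1. While both a nonnegative and a negative number remain:
>    - if $\ell\le h$, output any remaining nonnegative number, and otherwise output any remaining negative number;
>    - add that number to $\ell$.
> 2. Output the remaining numbers in any order.

**Lemma 2.4 (Sequencing Lemma).** *Suppose $|d_i|\le h$ for all $i$, and both $\ell$ and $\ell+\sum_i d_i$ lie in $[0,2h]$. Then every intermediate load in the ordering of Algorithm 1 lies in $[0,2h]$.*

*Proof.* Step 1 either adds a number in $[0,h]$ to a load in $[0,h]$, or adds a number in $[-h,0)$ to a load in $(h,2h]$. In both cases the result lies in $[0,2h]$. In Step 2 the load moves monotonically from its current value to its final value, and both lie in $[0,2h]$. ∎

**Example 2.5.** Place the depot and $Q$ unit pickups at one location, and $Q$ unit deliveries at distance $1$ from it. The optimal tour has length $2$. Starting empty with $h=Q/2$, Algorithm 1 fills half of the vehicle and then alternates between the two locations. Its tour has length $\Omega(Q)$.

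## 3 Impossibility Result

We first show that the bound $Q/2$ cannot be relaxed. The instances come with a feasible tour, so the hardness does not stem from the difficulty of finding one.

**Theorem 3.1.** *Fix $\gamma>1/2$ and $\varepsilon>0$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates $\gamma$-bounded instances within a factor $n^{1-\varepsilon}$. This holds even if a feasible tour is given and the stations occupy two locations.*

*Proof.* We may assume $\gamma\le1$ and $\varepsilon<1$. We reduce from Partition [13]: given positive integers $a_1,\dots,a_s$ with sum $2B$, decide whether some subset sums to $B$. Let $t=\lceil 1/(\gamma-1/2)\rceil$, and let $L$ be an integer chosen at the end of the proof. Put
$$M_j=(2B+1)^j\ \ (j=1,\dots,L),\qquad A=2B\sum_{j}M_j,$$
$$P=A+1,\qquad K=2LP+1,\qquad R=tK+P.$$
Let $D$ be the multiset that consists of:

- the *small numbers* $a_iM_j$, for all $i$ and $j$;
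- two *anchors* $P-BM_j$, for each $j$;
- $2Lt$ *fillers*, each equal to $K$.

The small numbers sum to $A$. The small numbers and anchors together sum to $2LP$. Thus $D$ has $N=L(s+2+2t)$ elements, each in $[1,K]$, and their sum is $2LR$.

**Claim 3.2.** *If the Partition instance is positive, then $D$ splits into $2L$ groups of sum $R$. Otherwise no submultiset of $D$ has sum $R$.*

*Proof of the claim.* Given a solution, form two groups for each $j$. Each takes $t$ fillers, one anchor $P-BM_j$, and one side of the solution scaled by $M_j$.

Conversely, suppose a submultiset has sum $R=tK+P$. The non-fillers sum to less than $K$, so it has exactly $t$ fillers and its other elements sum to $P$. With no anchor, these elements sum to at most $A<P$. With two or more anchors, they sum to at least $2P-A>P$. So there is exactly one anchor, say $P-BM_j$, and the chosen small numbers sum to $BM_j$. Adding small numbers in base $2B+1$ causes no carries. Hence the chosen numbers of the form $a_iM_j$ give a subset of the $a_i$ with sum $B$. ∎

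Set $Q=2R+1$. There are two locations, *home* and *away*, at distance $1$. At home we place:

- the depot, with demand $0$;
- $2L$ *refills*, with demand $R$;
- $N$ *lifts*, with demand $R+1$;
- for each $d\in D$, a *drop* with demand $-(R+1+d)$.

Away we place two stations for each $d\in D$, with demands $d$ and $-d$. The demands sum to zero. The instance is $\gamma$-bounded because
$$\frac{R+1+K}{2R+1}=\frac12+\frac{K+1/2}{2R+1}\le\frac12+\frac1t\le\gamma .$$

*A feasible tour.* Start empty. For each $d\in D$, serve the away station $d$, then a lift, then the drop for $d$. The loads are $d$, $R+1+d$ and $0$. The remaining stations are the refills and the away stations $-d$. Their demands sum to zero and are at most $Q/2$ in absolute value, so Lemma 2.4 orders them feasibly.

*Positive instances.* Start empty. For each group of Claim 3.2, serve a refill. Then, for each $d$ in the group, serve a lift followed by the drop for $d$. The load before each lift lies in $[d,R]$, so this is feasible, and each group ends at load $0$. Finally, travel away and serve the pairs $d,-d$. This tour has length $2$.

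*Negative instances.* Take any feasible tour. By subtracting its minimum load, we may assume that all loads are integers. Since $b_r=0$, the loads form a cyclic sequence. A *trip* is a maximal run of away stations, and we regard it as a single step. If there are $q$ trips, the tour has length $2q$.

Call a load *low* if it is at most $R$, and *high* otherwise. Let $\rho\in\{0,\dots,R\}$ be the load modulo $R+1$. The capacity constraints imply the following.

- A lift goes from low to high and does not change $\rho$.
- The drop for $d$ goes from high to low and decreases $\rho$ by $d$.
- A refill either goes from low to high, in which case we call it *bad*, or takes $\rho$ from $0$ to $R$.

Only drops and trips can go from high to low, so there are at most $N+q$ such steps. Equally many steps go from low to high, and $N$ of those are lifts. Hence at most $q$ refills are bad.

The refills cut the cyclic sequence into $2L$ stretches. At most $q$ stretches contain a trip, and at most $2q$ are adjacent to a bad refill. In any other stretch, $\rho$ falls from $R$ to $0$ through lifts and drops alone. Its drops would give a submultiset of $D$ with sum $R$, contradicting Claim 3.2. Therefore $3q\ge2L$, and the tour has length at least $4L/3$.

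The two cases are separated by a factor $2L/3$. The number of stations is $n=1+2L+4N\le zL$, where $z=4s+8t+11$. Choosing $L=(2z)^{\lceil1/\varepsilon\rceil}$ gives $n^{1-\varepsilon}\le zL^{1-\varepsilon}\le L/2<2L/3$. All numbers have polynomially many bits, so the reduction runs in polynomial time. ∎

## 4 Greedy Bundling Rule

Throughout this section, $h>0$ is a rational number with $|b_v|\le h$ for all $v\ne r$, and the vehicle has capacity $2h$. We construct a closed walk that may pass through stations without serving them, and shortcut it at the end.

A load $\ell$ is *admissible* for a set $X\subseteq V\setminus\{r\}$ if both $\ell$ and $\ell+b(X)$ lie in $[0,2h]$. A walk *serves $X$ from $\ell$* if it starts with load $\ell$, serves each station of $X$ exactly once, serves no other station, and keeps the load in $[0,2h]$.

**Definition 4.1 (Bundle).** A nonempty set $X\subseteq V\setminus\{r\}$ is a *bundle at $v$ with price $\pi$* if:

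- $|b(X)|\le h$; and
- for every admissible load $\ell$, some closed walk from $v$ of length at most $\pi$ serves $X$ from $\ell$.

The walk may depend on $\ell$. For $v\ne r$, the set $\{v\}$ is a bundle at $v$ with price $0$. A bundle at $v$ with price $\pi$ is also a bundle at any station $w$, with price $\pi+2c(v,w)$.

**Lemma 4.2 (Composition Lemma).** *Let $X_1,\dots,X_s$ be disjoint bundles at $v$ with total price $\pi$, and let $X$ be their union. For every load $\ell$ admissible for $X$, some closed walk from $v$ of length at most $\pi$ serves $X$ from $\ell$. In particular, if $|b(X)|\le h$, then $X$ is a bundle at $v$ with price $\pi$.*

*Proof.* Run Algorithm 1 on the numbers $b(X_1),\dots,b(X_s)$. By Lemma 2.4, the loads before and after each $X_i$ lie in $[0,2h]$. So each $X_i$ is reached with a load admissible for it. Concatenate the corresponding closed walks. ∎

We apply this lemma along a spanning tree.

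> **Algorithm 2: Greedy Bundling Rule**
>
> **Input:** A spanning tree $G$ rooted at $r$; a load $\ell_0$ admissible for $V\setminus\{r\}$.
>
> **Output:** A tour.
>
> 1. For each station $v\ne r$, with children processed before parents:
>    - collect $\{v\}$ and the bundles passed up by the children of $v$;
>    - while two collected bundles $X,Y$ satisfy $|b(X)+b(Y)|\le h$, replace them by $X\cup Y$;
>    - pass the remaining bundles to the parent of $v$.
> 2. Order the bundles at $r$ by Algorithm 1, starting from $\ell_0$.
> 3. The load on entering each bundle is now known. Order the two parts from which it was merged by Algorithm 1, and continue recursively.
> 4. Output the stations in the resulting order.

A spanning tree $G$ supports exactly one $b$-flow, which we denote by $f_G$. On the edge from $v$ to its parent, $f_G$ equals the net demand of the subtree of $v$.

**Lemma 4.3.** *Algorithm 2 runs in polynomial time. It outputs a tour with loads in $[0,2h]$ and length at most*
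$$2c(G)+\frac4h\|f_G\|.$$

*Proof.* By Lemma 4.2 and induction, every set formed in Step 1 is a bundle. Merging does not change the total price. Passing a bundle along an edge $e$ increases it by $2c(e)$. Thus, if $s_e$ bundles are passed along $e$, the bundles at $r$ have total price $\sum_{e\in G}2c(e)s_e$. By Lemma 4.2, Steps 2 and 3 give the service order of a closed walk of at most this length, with loads in $[0,2h]$. Skipping the visits at which nothing is served preserves the loads and does not increase the length.

We next bound $s_e$. The bundles passed along $e$ partition the subtree below $e$. Suppose $s_e\ge2$. No two of these bundles can be merged. Their net demands are therefore all positive or all negative, since otherwise some pair would sum to at most $h$ in absolute value. Moreover, every pair sums to more than $h$ in absolute value. Averaging over the pairs gives $|f_G(e)|>s_eh/2$. Hence in all cases
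$$s_e\le 1+\frac{2|f_G(e)|}{h},$$
which proves the bound on the length. There are fewer than $n$ merges, and Step 3 handles each once. ∎

### 4.1 Choosing the tree

A minimum spanning tree can have a very expensive flow. The support of an optimal flow can be very long, because long edges may carry little. The next lemma concentrates an optimal flow on edges that carry large amounts and leaves only a small remainder on the tree. We prove it in Appendix B.

**Lemma 4.4 (Rounding Lemma).** *Let $S$ be a spanning tree of $V$, and let $a>0$ and $\lambda,\mu\ge0$ be rational. In polynomial time we can find flows $y$ and $g$ such that:*

1. *$y+g$ is a $b$-flow;*
2. *every value of $y$ is an integer multiple of $a$, and has absolute value at most $n\left(a+\sum_v|b_v|\right)$;*
3. *$g$ is supported on $S$, and every value of $g$ has absolute value at most $a$;*
4. *$\lambda\|y\|+\mu\|g\|\le\lambda W+\mu a\,c(S)/2$.*

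**Lemma 4.5.** *In polynomial time we can find a spanning tree $G$ with*
$$2c(G)+\frac4h\|f_G\|\le4\,\mathrm{MST}+\frac{6W}{h}.$$

*Proof.* Apply Lemma 4.4 to a minimum spanning tree $S$, with $a=h$, $\lambda=6/h$ and $\mu=4/h$. Let $H$ be the union of $S$ and the support of $y$. Each edge in that support carries at least $h$, so $c(H)\le c(S)+\|y\|/h$. The $b$-flow $f=y+g$ is supported on $H$, and $\|f\|\le\|y\|+\|g\|$.

Suppose the support of $f$ contains a cycle. As we push flow around it, the cost changes linearly until some edge reaches zero. We can choose a direction in which the cost does not increase and some edge moves toward zero. Indeed, if the slope is nonzero we take the direction of decrease, and if it is zero we take a direction that reduces some edge. Push until an edge vanishes. The result is a $b$-flow with smaller support and no larger cost.

After at most $n^2$ such steps the support is a forest in $H$. Extend it to a spanning tree $G\subseteq H$. The final flow is then $f_G$, and
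$$2c(G)+\frac4h\|f_G\|\le2c(S)+\frac6h\|y\|+\frac4h\|g\|\le2c(S)+\frac{6W}h+2c(S).\qquad∎$$

### 4.2 Tour quality

**Theorem 4.6.** *Suppose $|b_v|\le h$ for all $v\ne r$, and let $\ell_0$ and $\ell_0-b_r$ lie in $[0,2h]$. In deterministic polynomial time we can find a tour with initial load $\ell_0$, all loads in $[0,2h]$, and length at most*
$$4\,\mathrm{MST}+\frac{6W}{h}.$$
*In particular, $\tfrac12$-bounded instances of the 1-PDTSP admit a $10$-approximation.*

*Proof.* Run Algorithm 2 on the tree from Lemma 4.5 and apply Lemma 4.3. For the last statement, take $h=Q/2$ and $\ell_0=\max\{0,b_r\}$. By Lemma 2.3, both $\mathrm{MST}$ and $W/h$ are at most $\mathrm{OPT}$. ∎

The guarantee holds for every admissible initial load. It therefore also covers the variant with $b_r=0$ in which the vehicle must start and finish empty.

**Corollary 4.7.** *For every feasible instance of the 1-PDTSP, we can find in polynomial time a tour of length at most $7\,\mathrm{OPT}$ whose loads lie in $[0,2Q]$.*

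*Proof.* Feasibility implies $|b_v|\le Q$ for all $v$. Apply Theorem 4.6 with $h=Q$, and use $W/Q\le\mathrm{OPT}/2$. ∎

## 5 Temporary Storage

We now consider the preemptive problem of [3, 5]. Station $v$ has an initial stock $x_v\ge0$ and a target stock $x_v-b_v\ge0$. The vehicle starts and ends empty at $r$. It may visit stations repeatedly, and may load or unload any number of items at each visit. Its load must stay in $[0,Q]$, and no stock may become negative. Stations have unlimited room.

A flow alone does not give a route, because the vehicle cannot remove items from a station before they have arrived there. The next lemma handles this timing constraint.

**Lemma 5.1.** *Let $H$ be an acyclic directed multigraph whose underlying graph is connected, and let $r$ be a vertex. There is a closed walk from $r$ that traverses every arc once forward and once backward, with the following property. Each arc is traversed forward only after all arcs entering its tail have been traversed forward.*

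*Proof.* We use induction on the number of arcs. With no arcs there is nothing to prove. Otherwise, choose an arc $e=(v,w)$ such that no arc leaves $w$. No other arc has to wait for $e$. Delete $e$, which leaves one or two components.

- *The vertices $r$ and $v$ are in the same component.* Take the walk for that component. Consider the moment just after its last forward traversal into $v$, or any visit to $v$ if no arc enters $v$. At that moment, insert a forward traversal of $e$, then the walk from $w$ for the other component if there is one, and then a backward traversal of $e$.
- *The vertices $r$ and $v$ are in different components.* Then $r$ is in the component of $w$. Take the walk for that component. At any visit to $w$, insert a backward traversal of $e$, then the walk from $v$ for the component of $v$, and then a forward traversal of $e$.

In both cases, $e$ is traversed forward after every arc entering $v$. The other constraints hold by induction. ∎

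**Theorem 5.2.** *The preemptive problem has a deterministic $3$-approximation. Its running time is polynomial in the input size and in the number $\sum_v|b_v|/2$ of items to be moved.*

*Proof.* Delete all stations with zero demand, other than the depot. This does not change $W$, since by the triangle inequality an optimal flow can send items directly from pickups to deliveries. Every route visits all remaining stations. So by shortcutting and Lemma 2.3, the optimum is at least $\mathrm{MST}$ and at least $2W/Q$, where $\mathrm{MST}$ refers to the remaining stations.

Apply Lemma 4.4 to a minim spanning tree $S$, with $a=Q$, $\lambda=1$ and $\mu=0$. Form a multigraph $H$ from the edges of $S$, which carry $g$, together with $|y(u,v)|/Q$ parallel edges for each pair $\{u,v\}$, which carry $y$. Each edge carries an integer amount of at most $Q$, and
$$c(H)\le\mathrm{MST}+W/Q.$$

Orient each edge with nonzero flow in the direction of its flow. Decrease the flow around directed cycles of such edges until no such cycle remains. Take a topological order of the result, and orient the edges with zero flow along that order. Now $H$ is acyclic and connected, and it carries a $b$-flow with at most $Q$ units on each arc.

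Follow the walk of Lemma 5.1, whose proof is a polynomial-time construction. On a forward traversal, load the flow of the arc at its tail and unload it at its head. On a backward traversal, travel empty. Whenever the vehicle loads at $v$, the entire inflow of $v$ has already arrived. The initial stock plus the inflow minus the outflow equals $x_v-b_v\ge0$. So the stock never becomes negative, and it ends at its target. The route has length
$$2c(H)\le2\,\mathrm{MST}+2W/Q,$$
which is at most three times the optimum. ∎

With unit demands, this is a polynomial-time $3$-approximation for the preemptive $k$-delivery TSP.

## 6 Conclusion

We have located the threshold at which indivisible pickups and deliveries become inapproximable. If demands are at most half the capacity, one type of station is always safe to serve, and nesting the Greedy Sequencing Rule along a suitable tree gives a $10$-approximation. For every larger fraction, no polynomial-time algorithm does much better than an arbitrary feasible tour, unless $\mathrm P=\mathrm{NP}$. With temporary storage, the same rounding gives ratio $3$.

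Several questions remain.

- Below the threshold, the only hardness we know is inherited from simpler problems such as the metric TSP. *What is the best ratio for $\frac12$-bounded instances?*
- Corollary 4.7 doubles the capacity, and Theorem 3.1 shows that some increase is needed. *Is capacity $(1+\varepsilon)Q$ enough for a constant ratio on all feasible instances?*
- Theorem 5.2 doubles a spanning tree because Lemma 5.1 needs every edge in both directions. *Can the parity correction of Christofides' algorithm replace the doubling and give ratio $5/2$?*
- Cancelling cycles produces a tree only when there is one commodity. *Is there an analogue of Theorem 4.6 for demands in $\mathbb Z^d$, with constants that depend only on $d$?*

## Appendix A: Mathematical Background

Let $S$ be a tree whose edges are oriented, and let $E$ be a set of arcs on the same vertices. The *network matrix* of $(S,E)$ has a row for each $e\in S$ and a column for each $(u,v)\in E$. Its entry is $+1$ if the path in $S$ from $u$ to $v$ uses $e$ forward, $-1$ if it uses $e$ backward, and $0$ otherwise. Both of the following results are in [17, Chapter 19].

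**Theorem A.1 (Tutte).** *Every network matrix is totally unimodular.*

**Theorem A.2 (Hoffman and Kruskal).** *If $C$ is totally unimodular and $l,u$ are integer vectors, then every vertex of $\{z\ge0: l\le Cz\le u\}$ is integral.*

## Appendix B: Proof of the Rounding Lemma

Root $S$ at $r$ and orient its edges toward the root. For $e\in S$, let $V_e$ be the set of stations below $e$, and let $\beta_e=b(V_e)/a$. Introduce a variable $z_{uv}\ge0$ for each ordered pair of distinct stations, and put
$$C_e(z)=\sum_{u\in V_e,\ v\notin V_e}(z_{uv}-z_{vu}).$$
The coefficients of these linear forms make up a network matrix. By Theorems A.1 and A.2, the polyhedron
$$\mathcal P=\{z\ge0:\ \lfloor\beta_e\rfloor\le C_e(z)\le\lceil\beta_e\rceil\ \text{ for all }e\in S\}$$
has integral vertices.

Let $\psi_e$ be the affine function that agrees with $x\mapsto|\beta_e-x|$ at $\lfloor\beta_e\rfloor$ and $\lceil\beta_e\rceil$. If $\beta_e$ is an integer, take $\psi_e=0$. Writing $p_e$ for the fractional part of $\beta_e$, we have
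$$\psi_e(\beta_e)=2p_e(1-p_e)\le\tfrac12 .$$
Consider the affine objective
$$F(z)=\lambda a\sum_{u\ne v}c(u,v)\,z_{uv}+\mu a\sum_{e\in S}c(e)\,\psi_e\bigl(C_e(z)\bigr).$$

Let $f^*$ be a $b$-flow of cost $W$, and set $z^*_{uv}=\max\{f^*(u,v),0\}/a$. Then $C_e(z^*)=\beta_e$ for all $e$. Hence $z^*\in\mathcal P$, and
$$F(z^*)\le\lambda W+\mu a\,c(S)/2 .$$
The polyhedron $\mathcal P$ is pointed and $F$ is nonnegative on it. Linear programming therefore finds, in polynomial time, a vertex $z$ with $F(z)\le F(z^*)$. This vertex is integral.

Define $y(u,v)=a(z_{uv}-z_{vu})$. Let $g$ send $a(\beta_e-C_e(z))$ along each $e\in S$ toward the root, and be zero elsewhere. We check the four properties.

1. The only edge of $S$ that leaves $V_e$ is $e$, so the net outflow of $y+g$ from $V_e$ is $a\beta_e=b(V_e)$. Subtracting the equations for the children of $v$ from the equation for $v$ shows that the net outflow at each $v\ne r$ is $b_v$. The same holds at $r$ because $b(V)=0$.
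2. The values of $y$ are multiples of $a$ because $z$ is integral. The nonzero coordinates of $z$ solve a nonsingular, totally unimodular system of size less than $n$. Its inverse has entries in $\{0,\pm1\}$, and its right-hand sides are at most $1+\sum_v|b_v|/a$ in absolute value. This gives the bound on $y$.
3. Since $C_e(z)\in\{\lfloor\beta_e\rfloor,\lceil\beta_e\rceil\}$, we have $|g(e)|\le a$.
4. For the same reason, $|g(e)|=a\,\psi_e(C_e(z))$. Also $\|y\|\le a\sum_{u\neq v} c(u,v)z_{uv}$. Hence $\lambda\|y\|+\mu\|g\|\le F(z)\le\lambda W+\mu a\,c(S)/2$. ∎
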